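# Existence, classification and uniqueness of equilibria in the mean field game of mutual holding with default

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete, Guo and Touzi constructed an equilibrium of the mean field game of mutual holding with default, for Lipschitz coefficients satisfying a level-set condition. They proved uniqueness for the equilibrium SDE when the coefficients do not depend on the population and the drift has constant sign. We prove existence for coefficients that are only measurable in time and space, with no level-set condition, and we classify all equilibria. We then prove uniqueness for interacting, sign-changing drifts, where the equilibrium volatility jumps across endogenous thresholds. The thresholds must be transversal, but they may meet the default boundary. Two examples show what can fail outside our hypotheses.

## 1. The game and the results

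### 1.1 The game

Let $\mathcal P$ be the set of probability measures $m$ on $[0,\infty)$ with finite mean $\bar m$. Write $m^\circ$ for the restriction of $m$ to $(0,\infty)$, and $S(m)$ for the mass of $m^\circ$. We use the metric
$$\mathsf d(m,m')=W_1(m,m')+|S(m)-S(m')|.$$
Continuity for $\mathsf d$ is weaker than continuity for $W_1$. It allows the coefficients to depend on the default probability.

Fix $T>0$, an initial law $\rho\in\mathcal P$, and a nondecreasing utility $U:[0,\infty)\to\mathbb R$ of at most linear growth. We always assume:

**(A)** The maps $b,\sigma:[0,T]\times[0,\infty)\times\mathcal P\to\mathbb R$ are Borel and are continuous in $m$. Moreover $\sigma\ge1/K$ and $|b|+\sigma\le K(1+x+\bar m)$.

The game is that of [DGT]. A strategy is a Borel function $\pi(t,x,y)\in[0,1]$, the holding of an agent with equity $x$ in an agent with equity $y$. Given a law $\mu$ on paths, put $\hat\pi(t,x)=\int\pi(t,y,x)\mu_t^\circ(dy)$. The pair $(\pi,\mu)$ is *consistent* if $\mu$ is the law of a weak solution of
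$$dX_t=1_{\{X_t>0\}}\Big(B(t,X_t)\,dt+\frac{\sigma(t,X_t,\mu_t)}{1+\hat\pi(t,X_t)}\,dW_t\Big),\qquad X_0\sim\rho,$$
with $B\in L^1(\mu_t^\circ dt)$ and $B=B^\pi$ almost everywhere for $\mu^\circ_tdt$. Here, for any strategy $\beta$,
$$B^\beta(t,x)=\frac{b(t,x,\mu_t)+\int\beta(t,x,y)B(t,y)\mu_t^\circ(dy)}{1+\hat\pi(t,x)}.$$
A deviation to $\beta$ replaces the drift by $B^\beta$ through a Girsanov transformation. Call the resulting process $X^\beta$. A consistent pair is an *equilibrium* if $\beta=\pi$ maximizes $\mathbb EU(X_T^\beta)$. The definition in [DGT] also asks for square-integrable coefficients. This is automatic below when $\rho$ has a second moment.

The function
$$\Gamma_{t,m}(k)=(1+S(m))k-\int(b(t,y,m)+k)^+m^\circ(dy)$$
has slope between $1$ and $2$. So it has a unique zero $c(t,m)$, which satisfies $0\le c\le\int b^+dm^\circ$ and
$$|c(t',m')-c(t,m)|\le|\Gamma_{t',m'}(k)-\Gamma_{t,m}(k)|\quad\text{for }k=c(t,m).\tag{1}$$
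Put $\ell(t,x,m)=b(t,x,m)+c(t,m)$, and consider
$$dX_t=1_{\{X_t>0\}}\frac{\ell(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dW_t}{1+S(\mu_t)\theta(t,X_t)},\qquad\mu_t=\mathcal L(X_t),\quad\mu_0=\rho.\tag{E}$$
A solution of (E) is a weak solution with bounded means, for some Borel function $\theta$ such that
$$1_{\{\ell(t,x,\mu_t)>0\}}\le\theta(t,x)\le1_{\{\ell(t,x,\mu_t)\ge0\}}.$$
The drift is $\ell^+/(1+S)-\ell^-$, whatever $\theta$ is. We write (E₀) for the case $\theta=1_{\{\ell>0\}}$, which is the equilibrium SDE of [DGT].

### 1.2 Previously known results

Djete and Touzi [DT] introduced the game without default and constructed an equilibrium. With default, Djete, Guo and Touzi [DGT] proved the following. Our numbering and comparisons refer to the arXiv version of that paper.

* **Existence (Theorem 3.3).** Suppose $b,\sigma$ are Lipschitz in $(x,m)$ and $\rho$ has a moment of order $q>1$. Suppose also that either $b\le0$, or the indicators $1_{\{b+\eta>0\}}$, $\eta\ge 0$, are continuous at almost every $x$. Then (E₀) has a solution. Each solution gives an equilibrium when $U$ is Lipschitz.
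* **Uniqueness for (E₀) (Theorem 3.7).** Suppose $b,\sigma$ do not depend on $m$ and $b$ has constant sign. Suppose both are Hölder in $t$, and that $b$ and $\sigma$ have respectively one and two bounded derivatives in $x$. Suppose $\rho$ has a continuous density satisfying, among other conditions, $\int x^{-2}d\rho<\infty$. Then (E₀) has a unique strong solution.

In the second result the volatility has no jump. The result does not cover the example $b=\lambda-x$ computed numerically in [DGT], and it does not exclude equilibria of other forms.

Common noise is studied in [BDT]. Cui, Deng and Xiang [CDX] prove existence for a graphon version without default, again under a level-set condition. For uniqueness they refer to the constant-sign theorem above. I know of no uniqueness result for this game in the presence of a volatility jump.

### 1.3 New results

**Theorem 1 (existence and classification).** *Assume only (A).*

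1. *Equation (E) has a solution.*
2. *Every solution gives an equilibrium, with $\pi(t,x,y)=\theta(t,y)$.*
3. *Suppose $U$ is not constant, and let $(\pi,\mu)$ be any equilibrium. Then $\mu$ solves (E), and for $\mu_t^\circ(dx)\mu_t^\circ(dy)dt$-almost every $(t,x,y)$,*
$$1_{\{\ell(t,y,\mu_t)>0\}}\le\pi(t,x,y)\le1_{\{\ell(t,y,\mu_t)\ge0\}}.$$

If the zero set of $\ell(t,x,\mu_t)$ is Lebesgue-null, a solution of (E) solves (E₀). If $b\le0$, our construction gives $\theta=0$. In general, (E₀) may have no solution even for smooth coefficients (Example 1).

For uniqueness we use three conditions. Let $Z(t,m)=\{x\ge0:\ell(t,x,m)=0\}$ be the set of *thresholds*.

**(L)** The maps $b,\sigma$ are Lipschitz in $(x,m)$, uniformly in $t$. For some $\nu>0$,
$$|b(t,x,m)-b(s,x,m)|\le K(1+x+\bar m)|t-s|^\nu.$$

**(T) Transversality at $(t,m)$.** We have $\liminf_{s\to t,\,x\to\infty}|b(s,x,m)+c(t,m)|>0$. For each $z\in Z(t,m)$ there are $e_z\in\{-1,1\}$ and $\eta>0$ such that $e_z\partial_xb\ge\eta$, for almost every $x$, in a neighbourhood of $(t,z,m)$.

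**(N) Initial non-concentration.** For some $\kappa>0$, we have $\int|y-z|^{-\kappa}\rho^\circ(dy)<\infty$ for all $z\in Z(0,\rho)\cup\{0\}$. If $0\in Z(0,\rho)$, we also require $\int y^{-1-\kappa}\rho^\circ(dy)<\infty$.

**Theorem 2 (uniqueness).** *Assume (A), (L) and (N). Suppose that, for one solution $\mu$ of (E), condition (T) holds at $(t,\mu_t)$ for all $t\in[0,T]$. Then $\mu$ is the only solution of (E) in law, and it solves (E₀).*

*Consequently, if $U$ is not constant, the game has exactly one equilibrium, up to null sets in $\pi$. This equilibrium does not depend on $U$.*

Condition (T) holds at every $(t,m)$ if $\partial_xb\le-\eta<0$ everywhere, or if $\partial_xb\ge\eta>0$ everywhere. So all uniformly mean-reverting models satisfying (L) and (N) are covered, with no restriction on the horizon or on the strength of the interaction.

**Theorem 3 (strong solutions).** *In Theorem 2, the solution is strong and pathwise unique in each of the following cases.*

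1. *$Z(t,\mu_t)$ is empty for all $t$.*
2. *$b=b_0(t,x)+\psi(\bar m,S(m))$, where $\psi$ is Lipschitz, $b_0\in C^{1,2}$, and $|\partial_tb_0|+(1+x)^2|\partial_{xx}b_0|\le K(1+x)$.*

If $b>0$ and $S(m)>0$, then $c>0$, so (T) holds with $Z$ empty. Case 1 therefore contains the nontrivial case $b>0$ of [DGT, Theorem 3.7]. It allows interaction and needs neither a density for $\rho$ nor differentiable coefficients. Case 2 covers the numerical example of [DGT], in which $b=\lambda-x$ with $\lambda>0$, $\sigma=1$, and $\rho$ is exponential.

Condition (N) cannot be dropped (Example 2). We do not treat tangential thresholds or the finite-player game.

The proof of Theorem 2 has two main ingredients. The first is a bound, on the moving jump, for the *product* of the density and the gradient of a dual solution. It needs no differentiability of the thresholds in time. The second is a bound $O(r^\gamma)$, with $\gamma>1$, on the surviving mass within distance $r$ of default. It uses the fact that mutual holding at most halves the volatility.

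## 2. Absorbed diffusions with measurable coefficients

Let $\mathcal C_\Lambda$ be the class of Borel pairs $(a,B)$ with $\Lambda^{-1}\le a\le\Lambda(1+x)^2$ and $|B|\le\Lambda(1+x)$. Consider
$$dX_t=1_{\{X_t>0\}}\big(B(t,X_t)\,dt+\sqrt{2a(t,X_t)}\,dW_t\big),\qquad X_0\sim\rho.\tag{2}$$
Write $L=a\partial_{xx}+B\partial_x$, and call the marginals $(\mu_t)$ the *flow* of $(a,B)$. Zero is absorbing, because a local Girsanov transformation turns $X$ into a nonnegative local martingale.

We use four classical facts. Constants are uniform over $\mathcal C_\Lambda$.

**(F1)** Equation (2) has a weak solution, unique in law and strong Markov. This follows from [SV, Exercise 7.3.3] by localization. Also $\mathbb E[\sup_t(1+X_t)^2\mid X_0]\le C(1+X_0)^2$ and $W_1(\mu_s,\mu_t)\le C(1+\bar\rho)|t-s|^{1/2}$.

**(F2)** We have $\mu_t^\circ(dx)dt=p\,dx\,dt$ with $\|p\|_{L^2((0,T)\times(0,R))}\le C_R$. This is Krylov's estimate [K, §2.2], applied between successive upcrossings of $[R,R+1]$, whose expected number is bounded.

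**(F3)** A weakly continuous curve of probability measures that solves the Fokker–Planck equation of (2) is the flow of a solution of (2). This is the superposition principle [BRS, Theorem 1.1]. Its hypothesis, integrability of $(a+|xB|)/(1+x)^2$, holds in $\mathcal C_\Lambda$.

**(F4)** Consider $u_t=(au_x)_x-Bu_x$, with $a,1/a,B$ locally bounded. Bounded weak solutions satisfy the interior De Giorgi–Nash Hölder estimate. Weak supersolutions satisfy the weak minimum principle and the weak Harnack inequality [Li, Chapter VI]. In particular, a continuous nonnegative supersolution that is positive at one point is positive everywhere at later times.

Let $F(t,x)=\mu_t((x,\infty))$. For $\varphi\in C_c^\infty([0,\infty))$, Itô's formula for $\int_0^{X_t}\varphi$ gives $\frac d{dt}\int\varphi F=\int(a\varphi'+B\varphi)p$. Since $F_x=-p$, this is the weak form of
$$F_t=(aF_x)_x-BF_x,\qquad F_x(t,0)=0.\tag{3}$$
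Extend $F$ and $a$ evenly, and $B$ oddly. Then (F4) gives $\alpha=\alpha_R\in(0,1)$ such that, for $x,x'\in[0,R]$,
$$|F(s,x)-F(s',x')|\le C_R\Big(\frac{|x-x'|+|s-s'|^{1/2}}{\sqrt{s\wedge s'}}\Big)^\alpha.\tag{4}$$
It also gives $S(\mu_t)=F(t,0)>0$ unless $\rho=\delta_0$.

**Lemma 1 (compactness).** *Let $\mu^n$ be the flows of $(a_n,B_n)\in\mathcal C_\Lambda$, with initial laws $\rho_n\to\rho$ in $\mathsf d$. A subsequence converges in $C([0,T];(\mathcal P,\mathsf d))$ to the flow of a pair $(a,B)\in\mathcal C_\Lambda$ such that, almost everywhere,*
$$\liminf a_n\le a\le\limsup a_n,\qquad\liminf B_n\le B\le\limsup B_n.$$

*Proof.* By (F1), the marginals are uniformly integrable and $W_1$-equicontinuous. So a subsequence converges uniformly in $W_1$ to some $\mu$.

By (4), $F_n\to F$ locally uniformly on $(0,T]\times[0,\infty)$. Hence $S(\mu^n_t)\to S(\mu_t)$ locally uniformly on $(0,T]$. Near $t=0$, use $F_n(t,x)\le S(\mu_t^n)\le S(\rho_n)$. Both bounds are close to $S(\rho)$ if we take first $x>0$ small, then $t$ small and $n$ large. This gives $\mathsf d$-continuity of flows and uniform convergence in $\mathsf d$.

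By (F2), we may assume that $p_n$, $a_np_n$ and $B_np_n$ converge weakly in $L^2((0,T)\times(0,R))$ for every $R$. The first limit is the density $p$ of $\mu^\circ$. For every $N$, the second lies between $p\inf_{n\ge N}a_n$ and $p\sup_{n\ge N}a_n$. So it equals $ap$ with $a$ as stated. The same argument applies to $B$. Now pass to the limit in the Fokker–Planck equation and use (F3). ∎

**Lemma 2 (comparison).** *Let $X,X'$ solve (2) for $(a,B),(a,B')\in\mathcal C_\Lambda$, with the same initial law and $B\le B'$. Then $\mathbb EU(X_T)\le\mathbb EU(X_T')$. If $U$ is not constant, equality forces $B=B'$ almost everywhere for $\mu_t^\circ dt$.*

*Proof.* The evenly extended difference $w=F'-F$ of the two tail functions satisfies
$$w_t-(aw_x)_x+B'w_x=f,\qquad w(0,\cdot)=0,$$
where $f\ge0$ is the even extension of $(B'-B)p$. The minimum principle on $(-R,R)$ gives $w\ge-\sup_tF(t,R)$. Letting $R\to\infty$ gives $w\ge0$. If $f\ne0$, then $w\not\equiv0$, so $w(T,\cdot)>0$ everywhere by (F4).

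By (4), neither terminal law has an atom in $(0,\infty)$. With $x_u=\inf\{U>u\}$, it follows that
$$\mathbb EU(X_T')-\mathbb EU(X_T)=\int_{U(0)}^{\sup U}w(T,x_u)\,du.$$
This proves both claims. ∎

We also need a hitting estimate. For $0\le z\le R$ and $r\le1$, the function $v(x)=(1+(x-z)^2/r^2)^{-2}$ satisfies $|Lv|\le C_Rr^{-2}v$. Hence $e^{-C_Rt/r^2}v(X_t)$ is a supermartingale, and
$$\mathbb P\big(X\text{ meets }[z-3r,z+3r]\text{ during }[s,s+r^2]\,\big|\,X_s\big)\le C_R\Big(1+\frac{|X_s-z|}r\Big)^{-4}.\tag{5}$$
We write
$$\mathfrak m_s(z,r)=\int(1+|y-z|/r)^{-4}\mu_s^\circ(dy).$$

## 3. Proof of Theorem 1

Fix a smooth nondecreasing $H$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $H_n(y)=H(ny)$.

**Existence.** Consider continuous curves with $1+\bar\mu_t\le(1+\bar\rho)e^{4Kt}$. Evaluating the coefficients at $\mu_t$, set
$$a_n[\mu]=\frac{\sigma^2}{2(1+SH_n(\ell))^2},\qquad B[\mu]=\frac{\ell^+}{1+S}-\ell^-.$$
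These pairs lie in one class $\mathcal C_\Lambda$. Let $\mathcal K$ be the set of flows of pairs in $\mathcal C_\Lambda$ that start from $\rho$ and satisfy the above bound on the mean.

The set $\mathcal K$ is nonempty, and it is compact by Lemma 1. It is convex by (F3), since a mixture of flows solves the Fokker–Planck equation with density-weighted averages of the coefficients. The map $\mu\mapsto(F,S)$ embeds it affinely and isometrically in $C([0,T];L^1\times\mathbb R)$.

Let $\Phi_n(\mu)$ be the flow of $(a_n[\mu],B[\mu])$. Since $|B[\mu]|\le K(1+x)+3K(1+\bar\mu_t)$, Gronwall's lemma gives $\Phi_n(\mathcal K)\subset\mathcal K$.

We claim that $\mu^j\to\mu$ in $\mathcal K$ implies $c(t,\mu^j_t)\to c(t,\mu_t)$ in $L^1(dt)$. By (1), the difference is at most
$$C|S(\mu_t^j)-S(\mu_t)|+\int|b(t,x,\mu^j_t)-b(t,x,\mu_t)|\,p_j\,dx+\Big|\int\ell^+(t,x,\mu_t)(p_j-p)\,dx\Big|.$$
Integrate in $t$. Uniform integrability lets us restrict to $x\le R$. The second term then tends to zero by (F2) and dominated convergence. In the third, approximate $\ell^+$ in $L^2((0,T)\times(0,R))$ by continuous compactly supported functions, and use (F2) and weak convergence. This proves the claim.

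Along a subsequence, $\ell$, $\sigma$ and $S$ therefore converge almost everywhere. By Lemma 1 and (F1), $\Phi_n$ is continuous. Schauder's theorem gives a fixed point $\mu^n$.

Pass to a subsequence along which $\mu^n\to\mu$ and the corresponding $\ell,\sigma,S$ converge almost everywhere. By Lemma 1, $\mu$ is the flow of $(a,B[\mu])$, where
$$\frac{\sigma^2}{2(1+S1_{\{\ell\ge0\}})^2}\le a\le\frac{\sigma^2}{2(1+S1_{\{\ell>0\}})^2}.$$
Define $\theta$ by $a=\sigma^2/(2(1+S\theta)^2)$, taking $\theta=1_{\{\ell>0\}}$ where $S=0$ and on the exceptional null set. This gives a solution of (E).

**Solutions are equilibria.** Take $\pi(t,x,y)=\theta(t,y)$ and $B=\ell/(1+S\theta)$. Then $\hat\pi=S\theta$ and
$$\int\theta B\,d\mu_t^\circ=\int B^+d\mu_t^\circ=c.$$
So the pair is consistent, and $B^\beta\le B$ for every $\beta$. Lemma 2 gives optimality.

**Equilibria are solutions.** Let $(\pi,\mu)$ be an equilibrium. Take absolute values in $(1+\hat\pi)B=b+\int\pi B\,d\mu_t^\circ$ and integrate in $x$. The term $\int\hat\pi|B|\,d\mu_t^\circ$ appears on both sides, so
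$$\int|B|\,d\mu_t^\circ\le\int|b|\,d\mu_t^\circ\quad\text{for almost every }t.$$
The means are bounded, by Fatou's lemma and the integrability of $B$. After a modification on a null set, all the deviation equations therefore have coefficients in one class $\mathcal C_\Lambda$.

Let $\beta=1_{\{B(t,y)>0\}}$ and $k(t)=\int B^+d\mu_t^\circ$. Then $B^\beta=(b+k)/(1+\hat\pi)\ge B$. Optimality of $\pi$ and Lemma 2 force equality almost everywhere, that is,
$$\int\pi(t,x,y)B(t,y)\mu_t^\circ(dy)=\int B^+d\mu_t^\circ.$$
Thus, almost everywhere, $\pi=1$ where $B(t,y)>0$ and $\pi=0$ where $B(t,y)<0$. It follows that $\hat\pi=S$ on $\{B>0\}$ and $\hat\pi=0$ on $\{B<0\}$. Hence $k=(1+S)^{-1}\int(b+k)^+d\mu_t^\circ$, so $k=c$. Therefore $B$ has the sign of $\ell$, and (E) holds with $\theta=\hat\pi/S$, modified on a null set. ∎

## 4. Mass near the default boundary

**Lemma 3.** *There is an absolute constant $\gamma\in(1,3/2]$ with the following property. Let $(a,B)\in\mathcal C_\Lambda$. Suppose $\sigma^2/8\le a\le\sigma^2/2$, where $\sigma(t,x)>0$ is Borel and $K$-Lipschitz in $x$. Then the solution of (2) started at $y>0$ satisfies*
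$$\mathbb P_y(0<X_s\le r)\le C\Big(\frac r{y+\sqrt s}\Big)^\gamma\qquad(r>0,\ s\le T),$$
*where $C=C(\Lambda,K,T)$.*

The barrier below is a self-similar supersolution of Barenblatt's filtration equation; compare [BS].

*Proof.* For $A\in(4,5]$, let $M(u)=Au^+-u^-$. Consider
$$M(f'')+\tfrac12(yf'+\gamma f)=0,\qquad f'(0)=1.\tag{6}$$
Since $M^{-1}$ is Lipschitz, solutions are global and depend continuously on $(\gamma,f(0))$, locally in $C^1$.

*The case $\gamma=1$, $f(0)=0$.* We show that, for some $A>4$, the solution is positive on $(0,\infty)$ and satisfies $(y^2f)'>0$ at some $y_1\ge11$.

Put $k=yf$, so that $M(f'')=-k'/2$. At a zero $y>0$ of $k'$ where $f>0$, we have $f''=0$ and $k''=-2f/y<0$. So while $f>0$, the derivative $k'$ has at most one zero $y_0>0$, where it passes from positive to negative. If there is no such zero, the assertion is immediate.

Otherwise $f'+k/2=1$ on $[0,y_0]$, so $f$ coincides there with
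$$f_0(y)=e^{-y^2/4}\int_0^ye^{u^2/4}du.$$
The derivative of $k_0=yf_0$ has the same single-crossing property, and
$$k_0'=y-k_0\,(y/2-1/y).$$
We have $k_0(\sqrt8)=8e^{-2}\int_0^1e^{2u^2}du<8/3$, because
$$\frac{e^2}3-\int_0^1e^{2u^2}du=\sum_{j\ge0}\frac{2^j}{j!}\Big(\frac13-\frac1{2j+1}\Big)>-\frac23+\frac4{15}+\frac{16}{63}+\frac4{27}=\frac2{945}.$$
Hence $k_0'(\sqrt8)>0$. So $y_0^2>8$, and $k(y_0)=2y_0^2/(y_0^2-2)<8/3$. Neither $y_0$ nor $k(y_0)$ depends on $A$. We can therefore fix $A\in(4,5]$ such that
$$c_*:=A-(A-1)k(y_0)/2>0.$$
Beyond $y_0$, and while $f>0$, we have $f''>0$ and so $Af'+yf/2=c_*$. At a first zero of $f$ this would give $f'>0$, which is impossible. Thus $f$ stays positive. If $y^2f$ were eventually nonincreasing, then $yf\to0$ and $f'\to c_*/A>0$, a contradiction. This proves the assertion.

*The barrier.* By continuous dependence, choose $\gamma\in(1,3/2]$ and $f(0)>0$ such that the solution of (6) is positive on $[0,y_1]$ and still has $(y^2f)'(y_1)>0$. On $[y_1,\infty)$ replace it by $f(y_1)y_1^2/y^2$.

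The new function has a concave corner at $y_1$. Elsewhere it satisfies $M(f'')+\frac12(yf'+\gamma f)\le0$, because $y_1^2\ge120$. Also $f\asymp(1+y)^{-2}$, and $|f^{(j)}|\le Cf/(1+y)^j$ for $j=1,2$.

*The estimate.* Since $A>4$, there are $x_0>0$ and a function $a_0(t)$, bounded above and away from zero, such that $a_0\le a\le Aa_0$ for $x\le x_0$. Put
$$\tau(t)=r^2+\int_t^sa_0,\qquad V(t,x)=\tau^{-\gamma/2}f(x/\sqrt\tau).$$
Then $V_t+a_0M(V_{xx})\le0$. For $x\le x_0$ we have $aV_{xx}\le a_0M(V_{xx})$. For $x>x_0$, both sides of this last inequality are $O(V)$. Finally, $|BV_x|\le C(1+\tau^{-1/2})V$. Therefore
$$(\partial_t+L)V\le C(1+\tau^{-1/2})V,\qquad\int_0^s\tau^{-1/2}dt\le C.$$
Apply the Itô–Tanaka formula to $f(X/\sqrt\tau)$. The concave corner and killing at zero both contribute nonpositive terms. Hence
$$C^{-1}r^{-\gamma}\,\mathbb P_y(0<X_s\le r)\le\mathbb E_y[V(s,X_s)1_{\{X_s>0\}}]\le CV(0,y)\le C(y+\sqrt s)^{-\gamma}.\qquad∎$$

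Suppose in addition that $\int y^{-k}d\rho^\circ<\infty$ for some $0<k\le\gamma$. Lemma 3 gives $\mu_s((0,r])\le Cr^k$ for all $s$ and $r$. Using (5) for the second inequality below, we obtain
$$\mathfrak m_s(0,r)\le Cr^k,\qquad|S(\mu_s)-S(\mu_{s'})|\le C|s-s'|^{k/2}.\tag{7}$$

## 5. Proof of Theorem 2

By (1) and (L), on sets of measures with bounded mean,
$$|c(t,m)-c(s,m')|\le C\big(|t-s|^\nu+\mathsf d(m,m')\big).\tag{8}$$
Here we use $\int f\,dm^\circ=\int f\,dm-f(0)(1-S(m))$.

Under (T), the set $Z(t,m)$ is compact and discrete, hence finite. By (F2), the given solution therefore solves (E₀). By (F1), it suffices to prove uniqueness of the flow.

### Step 1. Reduction to a short interval

Let $\mu^0$ be the given flow and $\mu^1$ another one. Both are $\mathsf d$-continuous. Lemma 3 applies to both, since $1\le1+S\theta\le2$.

Suppose they agree on a maximal interval $[0,t_0]$ with $t_0<T$. If $t_0>0$, then (4) and Lemma 3 show that their common value at $t_0$ satisfies (N). This is where we need $\gamma>1$. So we may shift time and take $t_0=0$. Decrease $\kappa$ so that $\kappa<\gamma-1$. We must show that, for small $h$,
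$$\delta:=\sup_{s\le h}\mathsf d(\mu^0_s,\mu^1_s)=0.$$

Write $\ell^i,\sigma^i,S^i$ for the coefficients evaluated along $\mu^i$, and put $B^i=(\ell^i)^+/(1+S^i)-(\ell^i)^-$. All are uniformly Lipschitz in $x$. By (8), on $[0,h]$,
$$|\ell^1-\ell^0|+|\sigma^1-\sigma^0|+|S^1-S^0|\le C\delta,\qquad|B^1-B^0|\le C\delta(1+x).\tag{9}$$
By (F1), (7) and (8), we may decrease $\nu$, with $\nu\le1/2$, so that $\ell^i$ is $\nu$-Hölder in time, locally uniformly in $x$.

Put $Z=Z(0,\rho)$, and choose $R\ge1$ with $Z\subset[0,R-1]$. By (T) and continuity, there is $\eta\in(0,1)$ such that, for small $h$ and $s\le h$:

* the intervals $[z-4\eta,z+4\eta]$, $z\in Z$, are disjoint, and they contain $0$ only if $z=0$;
* $e_z\partial_x\ell^i\ge\eta$ where $|x-z|\le4\eta$;
* where $\operatorname{dist}(x,Z)\ge\eta/2$, both $\ell^i$ have the sign of $\ell(0,x,\rho)$ and are bounded away from zero.

We also take $h\le\eta^2/4$ and $h^\nu\le1/2$.

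### Step 2. Smooth interpolation

Fix a smooth probability density $\phi$ compactly supported in $(0,1)^2$. Let $\lambda\in[0,1]$. For each $f\in\{\ell,\sigma,S,B\}$, let $f$ now denote
$$f(s,x)=\iint\big((1-\lambda)f^0+\lambda f^1\big)\big((s+u/n)\wedge h,\ (x+v/n)\wedge n\big)\,\phi(u,v)\,du\,dv.$$
Set
$$a=\frac{\sigma^2}{2(1+SH_n(\ell))^2},\qquad J=\frac{\sigma^2S\,H_n'(\ell)}{(1+SH_n(\ell))^3}\ge0.$$
From now on $n$ is large. Constants $C$ do not depend on $n$, $\lambda$, $h$, or on the time $t$ and test function chosen below. The letter $\vartheta$ denotes exponents in $(0,1]$ with the same independence. A dot denotes $\partial_\lambda$.

By Step 1,
$$|\dot a|\le C\delta(a+J),\qquad|\dot B|\le C\delta(1+x),\qquad|B_x|\le C,\qquad|a_x+J\ell_x|\le C\sqrt a.\tag{10}$$
Moreover $J\le Cn$, and $J=0$ where $\operatorname{dist}(x,Z)\ge\eta$. Near a threshold,
$$e_z\ell_x\ge\eta\quad\text{and}\quad-e_za_x\ge\eta J-C\qquad\text{for }|x-z|\le3\eta.\tag{11}$$

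We also smooth the initial law. Move the mass of $\rho^\circ$ outside $[2/n,n]$ to zero, and convolve the rest of $\rho^\circ$ with a standard mollifier supported in $[-1/n,1/n]$. The resulting laws $\rho_n$ converge to $\rho$ in $\mathsf d$. The integrals in (N) stay bounded. Indeed, points move by a factor of at most $2$, and mollifying $|y-z|^{-\kappa}$ increases it by at most a constant factor, since $\kappa<1$.

Let $X,\mu,p,F$ now refer to (2) with these coefficients and initial law $\rho_n$. The estimates (4), (5) and (7) hold uniformly. For fixed $n$, the coefficients are smooth with bounded derivatives, and the initial density lies in $C_c^\infty(0,\infty)$. So $p$ is smooth in $(\lambda,s,x)$, vanishes at $x=0$, and decays rapidly in $x$ together with its derivatives.

For $\lambda=0,1$, the coefficients converge almost everywhere to those of $\mu^\lambda$, because $\ell^\lambda(s,\cdot)$ has finitely many zeros. By Lemma 1 and (F1), the flows converge to $\mu^\lambda$.

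Put $w=\dot F$ and
$$D=\sup_{s\le h}\big(\|w(s)\|_{L^1}+|w(s,0)|\big)<\infty.$$
The distance $W_1$ is the $L^1$ distance between tail functions, and the survival probability is the tail function at $0$. It is therefore enough to prove
$$D\le Ch^\vartheta\delta.\tag{12}$$
Indeed, integrating in $\lambda$ and letting $n\to\infty$ then gives $\delta\le Ch^\vartheta\delta$.

### Step 3. Duality

Differentiating (3) gives
$$w_s=(aw_x)_x-Bw_x-(\dot ap)_x+\dot Bp,\qquad w_x(s,0)=0,\quad w(0,\cdot)=0.$$
Fix $t\in(0,h]$. On $[0,t]$, let $g$ solve
$$g_s+(ag_x)_x+Bg_x=0,\qquad g_x(s,0)=0,\quad g(t,\cdot)=\varphi.$$
This is not the exact adjoint equation. We choose it because $q=g_x$ solves
$$q_s+(aq)_{xx}+(Bq)_x=0,\qquad q(s,0)=0.\tag{13}$$
Integration by parts gives
$$\frac d{ds}\int wg=\int B_xwg+(Bwg)(s,0)+\int\dot a\,pq+\int\dot B\,pg.$$
Hence, by (10),
$$\Big|\int w(t)\varphi\Big|\le C(D+\delta)\int_0^t\|g(s)\|_\infty ds+C\delta\,\mathcal I,\qquad\mathcal I=\int_0^t\!\!\int(a+J)\,p|q|.\tag{14}$$

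We use two types of terminal data.

*Type I.* Here $\varphi\in C_c^\infty(0,\infty)$ and $|\varphi|\le1$. Then $|g|\le1$.

*Type II.* Here $\varphi=\varepsilon^{-1}\varphi_1(\cdot/\varepsilon)$ with $\varepsilon\le1$. The fixed function $\varphi_1$ is smooth, nonincreasing, constant near $0$, supported in $[0,1]$, and has integral $1$. We claim that $g\ge0$ is nonincreasing in $x$, and that
$$g(t-u,x)\le\frac C\varrho\Big(1+\frac x\varrho\Big)^{-4}\qquad\text{for }x\le R+5,\quad\text{where }\varrho=\varepsilon+\sqrt u.\tag{15}$$

To see this, note that (13) is a Fokker–Planck equation in reversed time. Thus $g(t-u,x)=\varphi(0)\mathbb P(Y_u>x)$. Here $Y$ is the absorbed diffusion with coefficients $(a,-B)(t-u,\cdot)$ and initial density $-\varphi'/\varphi(0)$. In particular $Y_0\le\varepsilon$, and $\varphi(0)=C/\varepsilon$.

Let $\tau_x$ be the exit time of $Y$ from $(0,x)$, where $\varepsilon\le x\le R+5$. For a large constant $k$, up to time $\tau_x$, the process $1-e^{-kY}$ is a supermartingale and $(e^{kY}-1)^2$ has drift at least $1$. Hence
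$$\mathbb P(Y\text{ reaches }x)\le C\varepsilon/x,\qquad\mathbb E[\tau_x\wedge u]\le Cx\,\mathbb E\big[1-e^{-kY_{\tau_x\wedge u}}\big]\le Cx\varepsilon.$$
Taking $x=\sqrt u$ when $\sqrt u\ge\varepsilon$ gives $\mathbb P(Y_u>0)\le C\varepsilon/\varrho$. This bound is trivial when $\sqrt u<\varepsilon$. It proves (15) for $x\le2\varrho$. For $x>2\varrho$, the process must first reach $x/2$ and then reach $x$ within time $u$. By (5), this has probability at most $C(\varepsilon/x)(\varrho/x)^4$. This proves (15).

For both types, $\int_0^t\|g\|_\infty ds\le C\sqrt h$. We will prove
$$\mathcal I\le Ch^\vartheta\ \text{ for type I},\qquad\limsup_{\varepsilon\to0}\mathcal I\le Ch^\vartheta\ \text{ for type II},\tag{16}$$
where the limit is taken at fixed $n$. Type I data control $\|w(t)\|_{L^1}$, and type II data control $|w(t,0)|$. So (14) and (16) give $D\le C\sqrt h\,D+Ch^\vartheta\delta$, which implies (12) for small $h$.

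### Step 4. The region $x\ge R+1$

For $x\ge R$ we have $J=0$, $|a_x|\le C\sqrt a$, and $|g|\le C$ for both types. Let $\chi$ be a smooth cutoff, equal to $0$ on $[0,R]$ and to $1$ on $[R+1,\infty)$. Since $(\partial_s+L)g=-a_xq$, Young's inequality gives
$$(\partial_s+L)(\chi^2g^2)\ge a\chi^2q^2-C.$$
By Itô's formula, $\mathbb E[\int_0^t(a\chi^2q^2)(s,X_s)ds\mid X_0]\le C$. By (F1), $\mathbb E[\int_0^ta(s,X_s)ds\mid X_0]\le Ct(1+X_0)^2$. The conditional Cauchy–Schwarz inequality shows that this region contributes at most $C\sqrt h$ to $\mathcal I$.

### Step 5. The estimate on one box

Let $r=2^{-j}\sqrt t$ with $j\ge0$, and let $k\ge0$ be an integer with $kr\le R+2$. Put
$$I=[t-r^2,t-r^2/4],\qquad I^*=[t-r^2,t-r^2/8],\qquad\Delta_i=\{x\ge0:|x-kr|\le ir\}.$$
The boxes $I\times\Delta_1$ cover $[0,t)\times[0,R+1]$. Define
$$\Omega=\operatorname*{osc}_{I^*\times\Delta_3}F,\qquad G=\sup_{I^*\times\Delta_3}|g|.$$

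**Lemma 4.** *We have $\Omega\le C\mathfrak m_{t-r^2}(kr,r)$, and*
$$\iint_{I\times\Delta_1}p|q|\le Cr\,\Omega G,\qquad\iint_{I\times\Delta_1}Jp|q|\le C\min(1,nr)\,\Omega G.\tag{17}$$

The proof differentiates a localized form of $\int|q|F=\iint_{x<y}|q(x)|p(y)$. This quantity is analogous to Glimm's interaction functional [G].

*Proof.* Take $(s,x),(s',x')\in I^*\times\Delta_3$. If $1_{\{X_s>x\}}\ne1_{\{X_{s'}>x'\}}$, then the path is alive at time $t-r^2$ and meets $\Delta_3$ during $I^*$. So (5) gives the bound on $\Omega$.

Let $\chi$ be a spatial cutoff equal to $1$ on $\Delta_2$, supported in $\Delta_3$, with $|\chi'|\le C/r$. Multiply (3) by $\chi^2(F-\inf_{I^*\times\Delta_3}F)$, and the equation for $g$ by $\chi^2g$. The Neumann conditions remove the boundary terms at $0$. Young's inequality gives
$$\iint_{I^*\times\Delta_2}p^2\le Cr\Omega^2,\qquad\iint_{I^*\times\Delta_2}q^2\le CrG^2.$$
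Therefore
$$\iint_{I^*\times\Delta_2}p|q|\le Cr\Omega G,\qquad\iint_{I^*\times\Delta_2}|q|\le Cr^2G.\tag{18}$$
Since $J\le Cn$, it remains only to prove $\iint_{I\times\Delta_1}Jp|q|\le C\Omega G$.

Put $\mathcal M=\partial_s-a\partial_{xx}+B\partial_x$. For smooth $\psi\ge0$ with bounded support, not necessarily vanishing at $x=0$, we have a Kato inequality, understood in integrated form:
$$\frac d{ds}\int|q|\psi\ge\int|q|\,\mathcal M\psi.\tag{19}$$
To prove it, put $u=aq$ and $\Theta(u)=u/\sqrt{u^2+\xi^2}$ with $\xi>0$. Since $u(s,0)=0$, equation (13) gives
$$\int\Theta(u)\psi q_s=\int\Theta'(u)\,u_x(u_x+Bq)\psi+\int\Theta(u)(u_x+Bq)\psi_x.$$
The first term on the right is at least $-\frac14\int\Theta'(u)B^2q^2\psi$, which tends to $0$ as $\xi\to0$. The second tends to
$$\int(|u|_x+B|q|)\psi_x=\int|q|(-a\psi_{xx}+B\psi_x).$$
This proves (19).

If $J\not\equiv0$ on $I\times\Delta_1$, then $\Delta_3\subset[z-3\eta,z+3\eta]$ for some $z\in Z$. Put
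$$\widetilde F=e_zF-\inf_{I^*\times\Delta_3}(e_zF),$$
so that $0\le\widetilde F\le\Omega$ on $I^*\times\Delta_3$. By (3) and (11),
$$\mathcal M\widetilde F=-e_za_xp\ge(\eta J-C)p.$$
Choose a cutoff $0\le\zeta\le1$ that equals $1$ on $I\times\Delta_1$ and vanishes outside $\Delta_2$ and at time $t-r^2/8$. We can arrange $|\zeta_x|\le C/r$ and $|\zeta_s|+|\zeta_{xx}|\le C/r^2$. On $I^*\times\Delta_2$,
$$\mathcal M(\zeta\widetilde F)\ge\eta\zeta Jp-C\Omega r^{-2}-Cp/r.$$
Integrate (19) over $I^*$ with $\psi=\zeta\widetilde F$. Since $\psi\ge0$ vanishes at the final time, $\iint|q|\mathcal M\psi\le0$. By (18), $\eta\iint\zeta Jp|q|\le C\Omega G$. ∎

### Step 6. Summation for type I

At each scale, $\sum_k\Omega\le C\sum_k\mathfrak m_{t-r^2}(kr,r)\le C$, and $G\le1$. By (17), the total contribution of $ap|q|$ is at most $C\sum_rr\le C\sqrt h$.

For the term containing $J$, fix $r$ and $z\in Z$, and put $\omega=r^{2\nu}+1/n\in[r,1]$. Where $J\ne0$ we have $|\ell|\le1/n$. Recall that $e_z\ell_x\ge\eta$ near $z$, that $\ell$ is $\nu$-Hölder in time, and that $|\ell(s,z)|\le C(t+1/n)^\nu$. So the boxes near $z$ on which $J\not\equiv0$ have their centres within $C\omega$ of a single point $z'$, with
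$$|z'-z|\le C(t+1/n)^\nu.$$
Summing over these boxes gives
$$\sum\Omega\le C\,\Xi,\qquad\Xi:=\int(1+|y-z'|/\omega)^{-3}\mu^\circ_{t-r^2}(dy).$$
We claim that $\Xi\le C\omega^\vartheta$.

* If $t>\omega$, then $r<t$, so $t-r^2\ge t/2$. By (4), $\Xi\le C(\omega/\sqrt t)^\alpha\le C\omega^{\alpha/2}$.
* If $t\le\omega$, put $u=\omega^\nu\ge\max(\omega,\sqrt t)$, so that $|z'-z|\le Cu$. For $u\le v\le1$, (5) and (N) give $\mu^\circ_{t-r^2}([z-v,z+v])\le C\mathfrak m_0(z,v)\le Cv^\kappa$. Hence $\Xi\le Cu^\kappa$.

By (17), the total contribution of $Jp|q|$ is at most
$$C\sum_r\min(1,nr)(r^{2\nu}+1/n)^\vartheta\le C\sum_r(r^{2\nu\vartheta}+r^\vartheta)\le Ch^{\nu\vartheta}.$$
This proves (16) for type I.

### Step 7. Summation for type II

The scales $r<\varepsilon$ involve only times in $[t-\varepsilon^2,t]$. For fixed $n$ we have $(a+J)p\le C_nx$. Since $q\le0$, (15) gives
$$\int_0^{R+1}x|q|\,dx\le\int_0^{R+1}g\,dx\le C.$$
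So these times contribute at most $C_n\varepsilon^2$ in the region $x\le R+1$. This vanishes as $\varepsilon\to0$.

For $r\ge\varepsilon$, (15) gives $G\le Cr^{-1}(1+k)^{-4}$. We also have
$$\sum_{k\ge0}(1+k)^{-4}(1+|y/r-k|)^{-4}\le C(1+y/r)^{-4}.$$
Therefore
$$\sum_k\Omega G\le Cr^{-1}\mathfrak m_{t-r^2}(0,r).\tag{20}$$
By (17) and (7), the contribution of $ap|q|$ is at most $C\sum_rr^\kappa$. For $Jp|q|$ there are two cases.

* If $0\in Z$, then (N) and (7) give $\mathfrak m_{t-r^2}(0,r)\le Cr^{1+\kappa}$. By (17) and (20), the contribution is at most $C\sum_rr^\kappa$.
* If $0\notin Z$, only boxes with $kr\ge\eta$ matter. On them $G\le Cr^3$, and $\sum_k\Omega\le C$. The contribution is at most $C\sum_rr^3$.

This proves (16), hence (12), and hence $\delta=0$. The statement about the game follows from Theorem 1. ∎

## 6. Proof of Theorem 3

The flow is unique by Theorem 2, so we freeze it. By the Yamada–Watanabe theorem, it suffices to prove pathwise uniqueness for the frozen SDE. In case 1, its coefficients are Lipschitz in $x$ until absorption, so this is standard.

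In case 2, write $\ell(t,x)=b_0(t,x)+e(t)$, $S_t=S(\mu_t)$ and $\psi_t=\psi(\bar\mu_t,S_t)$. We first show that the continuous function $e$ has bounded variation. The number $e(t)$ is the zero of
$$Q_t(k)=(1+S_t)(k-\psi_t)-\mathbb E\big[1_{\{X_t>0\}}(b_0(t,X_t)+k)^+\big],$$
which has slope at least $1$. If $\tau$ is the default time, the expectation equals
$$\mathbb E(b_0(t\wedge\tau,X_t)+k)^+-\mathbb E\big[1_{\{\tau\le t\}}(b_0(\tau,0)+k)^+\big].$$
Let $s<t$ and $k=e(s)$. Between times $s$ and $t$, the first term decreases by at most $C(t-s)$, by Tanaka's formula. The subtracted term increases by at most $C(S_s-S_t)$. Also $t\mapsto\bar\mu_t$ is Lipschitz. Thus $Q_t(e(s))\le C(t-s+S_s-S_t)$. It follows that $e(t)+Ct-CS_t$ is nondecreasing, so $e$ has bounded variation.

We now follow Le Gall's local-time method [RY, §IX.3]. Let $X,X'$ be solutions with the same initial value and Brownian motion, stopped when either leaves $(0,N)$.

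For $u\in[0,1]$, the process $Y^u_t=\ell(t,uX_t+(1-u)X'_t)$ is a continuous semimartingale. By Tanaka's formula, its expected local times are bounded uniformly in $u$ and in the level. By (T) and compactness, $d\langle Y^u\rangle_t\ge C^{-1}dt$ on $\{|Y^u_t|\le1/n\}$, for large $n$ and before stopping. The occupation formula gives $\mathbb E\int H_n'(Y^u_t)dt\le C$. By Fatou's lemma,
$$\mathbb E\int\frac{|1_{\{\ell(t,X_t)>0\}}-1_{\{\ell(t,X_t')>0\}}|}{|X_t-X_t'|}1_{\{X_t\ne X_t'\}}dt\le C\liminf_n\int_0^1\mathbb E\int H_n'(Y^u_t)\,dt\,du<\infty.$$
Since $\sigma$ is Lipschitz, it follows that $\int1_{\{X>X'\}}(X-X')^{-1}d\langle X-X'\rangle<\infty$ almost surely. By [RY, Lemma IX.3.3], the local time of $X-X'$ at zero therefore vanishes. The drift is Lipschitz, so Tanaka's formula and Gronwall's lemma give $X=X'$ up to the stopping time. Let $N\to\infty$ and use absorption at zero. ∎

## 7. Two examples

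In both examples, $\sigma=1$ and $\rho=\delta_1$.

**Example 1: (E₀) can have no solution.** Let
$$b(t,x,m)=\int(2-2\cos(v-1))\,m(dv)-t/2.$$
This satisfies (A) and (L). Suppose (E₀) has a solution, and put $y(t)=b(t,\cdot,\mu_t)$. Then $y(0)=0$ and $c=Sy^+$. So $\ell$ has the sign of $y$, and the drift equals $y$. Itô's formula gives, for almost every $t$ and as $t\to0$,
$$y'(t)=(1+1_{\{y(t)>0\}})^{-2}-\tfrac12+o(1).$$
Thus, near zero, $y'<0$ almost everywhere on $\{y>0\}$, and $y'>1/4$ almost everywhere on $\{y\le0\}$. Hence $(y^2)'\le0$ and $y\equiv0$ near zero. This contradicts $y'>1/4$.

So the level-set condition cannot simply be deleted from [DGT, Theorem 3.3]. An equilibrium nevertheless exists, by Theorem 1.

**Example 2: (N) cannot be dropped.** We construct a drift with $\partial_xb=-1$ for which (E₀) has two solutions. It satisfies (A), (L), (T) and the hypotheses of [DGT, Theorem 3.3].

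For $i=0,1$ and a large constant $k$, put
$$\ell^i(t,x)=1-x+(-1)^ik\sqrt t,\qquad c^i(t,m)=\frac1{1+S(m)}\int(\ell^i)^+dm^\circ.$$
The drift $b^i=\ell^i-c^i$ satisfies (A), and its associated functions $c$ and $\ell$ are $c^i$ and $\ell^i$. Theorem 1 gives solutions $X^i$ of (E₀) for these drifts, with flows $\mu^i$.

Take $T$ small, depending on $k$. Then $\mathbb E|X_t^i-1|^2\le2t$, so $\mathbb P(|X^i_t-1|\ge k\sqrt t)\le2/k^2$. Outside this event, the volatility of $X^0$ is $1/(1+S)=\frac12+O(k^{-2})$, and that of $X^1$ is $1$. By Itô's isometry,
$$\|X_t^0-1-W_t/2\|_{L^2}+\|X_t^1-1-W_t\|_{L^2}\le C\sqrt t/k,$$
with $C$ independent of $k$. Testing against $|x-1|$ and fixing $k$ large gives $W_1(\mu_t^0,\mu_t^1)\ge\sqrt t/4$.

By (F1) and (7), both flows are $\frac12$-Hölder for $\mathsf d$. On their two graphs define
$$f(t,\mu_t^i)=(-1)^ik\sqrt t-c^i(t,\mu_t^i).$$
On each graph, $f$ is $\frac12$-Hölder in $t$ and vanishes at $t=0$. In the metric $|t-s|^{1/2}+W_1$, the points $(t,\mu_t^0)$ and $(s,\mu_s^1)$ are at distance at least a constant times $\sqrt t+\sqrt s$. So $f$ is Lipschitz for this metric on the union of the graphs. By McShane's theorem, it extends to a Lipschitz function on $[0,T]\times\mathcal P$.

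Set $b=1-x+f(t,m)$. Along $\mu^i$ this drift equals $b^i$. Both flows therefore solve (E₀) for $b$, and they give two distinct equilibria. The only hypothesis of Theorem 2 that fails is (N), because $\rho$ has an atom at the initial threshold.
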